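\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{center}
{\Large \bf Exact Lorentz Kinematics from Trapping\\ in a Newtonian Brane World}\\
\vskip 0.8cm
{\Large \bf Abstract}
\end{center}
\begin{quotation}
{\small We determine when gravitational trapping in a static bulk with absolute
time and no speed limit produces the Lorentz slowing of clocks on a brane. If
two elementary kinds of clock are slowed by a common factor, this factor must be
that of Lorentz. A spherical shell in flat space cannot achieve this at all
speeds. With one extra dimension there is exactly one analytic warp factor and
potential that can, up to units, for any geometry of the brane. In this bulk
Newton's equations are canonically equivalent to those of a relativistic
particle, at all speeds and all amplitudes of oscillation across the brane.
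After quantization the violation of Lorentz invariance in each Kaluza--Klein
level is bounded by a Gaussian in the energy.}
\end{quotation}

Our aim is to derive the slowing of moving clocks from the forces that hold
matter on a brane. Gogberashvili \cite{G} proposed that the world is a spherical
shell with a preferred frame, that the bulk need not have a limiting speed, and
that time dilation is a gravitational effect of trapping. He obtained the
Lorentz formula from a postulated law relating the rate of a clock to its
centripetal acceleration, and a further assumption was needed for branes of
other shapes. But a trapped particle oscillates across the brane, and so it is
itself a clock. Its rate is fixed by the equations of motion and can be
calculated.

The closest results known to us are approximate. Dubovsky \cite{D} found Lorentz
invariance at low energies in a bulk which lacks it, with a violation that grows
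with energy. Bednik, Pujol\`as and Sibiryakov \cite{BPS} found models in which
the violation stays small at all momenta, being suppressed by a power of a ratio
of scales. Their bulk is Lorentz invariant at least in its infrared region.
Hedin \cite{H} used a Schr\"odinger equation with harmonic confinement, and
argued kinematically for time dilation with the speed of the oscillation set
equal to $c$. Here the bulk obeys Newtonian mechanics everywhere, the classical
result is exact, and the bulk which gives it is shown to be unique. We treat
test particles only, whereas \cite{D,BPS} treat fields.

The argument consists of six statements.

\medskip
{\it a). The rates of moving clocks are determined by the trapping potential and
by the bending of the brane.}
\medskip

Let $(B,g)$ be any complete three-dimensional Riemannian manifold, with
coordinates $x$. Let $(Y,G)$ be the space of extra dimensions, with coordinates
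$y$. The bulk has absolute time $t$, a Newtonian potential $U(y)$, and the
spatial metric
\begin{equation}\label{metric}
dl^2=G_{ab}\,dy^a dy^b+a(y)^2\,g_{ij}\,dx^i dx^j ,
\end{equation}
all smooth. By the equivalence principle the mass of a particle drops out, and
the Hamiltonian per unit mass is
\begin{equation}\label{Hgen}
H=\tfrac12\,G^{ab}p_ap_b+\frac{P^2}{2a^2}+U ,\qquad P^2=g^{ij}p_ip_j .
\end{equation}
The brane lies at a nondegenerate minimum $y_0$ of $U$. We set $a(y_0)=1$ and
assume that the brane is bent, $\nabla a(y_0)\neq0$. A static shell of radius
$R$ in flat space is the case $B=S^3$, $a=r/R$. Distances along the brane are
measured with $g$.

The quantity $s=P^2/2$ is conserved, so $y$ moves in the potential
$V_s=U+s/a^2$. By the implicit function theorem $y_0$ continues to a smooth
curve $y(s)$ of nondegenerate minima of $V_s$, on some interval $0\le s<s_*$. We
call the motions with $y=y(s)$ {\it steady}. Put $w(s)=a(y(s))^{-2}$. The
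velocity along the brane is then $w$ times the momentum.

Consider two kinds of clock. The first is a small oscillation about a steady
motion. Its frequencies $\omega_\alpha(s)$ are the square roots of the
eigenvalues of the Hessian of $V_s$, and we write $e_\alpha$ for orthonormal
eigenvectors. Its speed is $v=Pw$.

The second is a particle in steady motion which bounces between two parallel
mirrors extended along $Y$. (If $B$ is curved, the mirrors are taken
infinitesimally close.) Let its momentum be $p$ along the mirrors and $\pm q$
across them. A force along the mirrors does not change $q$, so $q>0$ labels the
clock. Its rate is proportional to $qw(s)$ and its speed is $v=pw(s)$, where
$s=(p^2+q^2)/2$.

The two kinds are related. Differentiating $\nabla V_s(y(s))=0$ gives
\[
\frac{dy}{ds}=-({\rm Hess}\,V_s)^{-1}\nabla(a^{-2}),
\]
and scalar multiplication by $\nabla (a^{-2})=-2a^{-3}\nabla a$ gives the sum
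rule
\begin{equation}\label{sum}
\frac{w'(s)}{w(s)^3}=-4\sum_\alpha\frac{(e_\alpha\cdot\nabla a)^2}{\omega_\alpha(s)^2}.
\end{equation}

\medskip
{\it b). If all these clocks are slowed by the same function of their speed,
then this function is $\sqrt{1-v^2/c^2}$, with a finite real constant $c$.}
\medskip

The hypothesis is that a single function $F$, about which nothing else is
assumed, satisfies
\begin{equation}\label{univ}
\frac{w\big((p^2+q^2)/2\big)}{w(q^2/2)}=F\Big(p\,w\big((p^2+q^2)/2\big)\Big),
\qquad
\frac{\omega_\alpha(s)}{\omega_\alpha(0)}=F\big(\sqrt{2s}\;w(s)\big)
\end{equation}
for all $\alpha$ and all steady motions with $s<s_*$. We call this {\it
universality}.

Fix one value of $q$. Near $p=0$ the velocity $v$ is a smooth odd function of
$p$ with nonzero derivative, and the left side of the first equation is smooth
and even. Hence $F(v)=1+\kappa v^2/2+O(v^4)$ for some constant $\kappa$. Now
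let $q$ be arbitrary. The terms of order $p^2$ give $w'=\kappa w^3$ for
$0<s<s_*$, and by continuity also for $s=0$. Since $\nabla a(y_0)\ne0$, the sum
rule shows that $\kappa<0$. Write $\kappa=-1/c^2$ and integrate with $w(0)=1$:
\begin{equation}\label{w}
w=\frac{1}{\sqrt{1+P^2/c^2}} .
\end{equation}
Substitution in (\ref{univ}) gives
\[
F^2=\frac{c^2+q^2}{c^2+q^2+p^2}=1-\frac{v^2}{c^2}.
\]
Because $Pw$ increases with $P$, the speed of every steady motion is also the
speed of some mirror clock. So this formula holds in the second equation of
(\ref{univ}) too, and the statement is proved.

In the group-theoretical derivation of relativity \cite{I} the sign of $c^2$ is
left open. Here it follows from the stability of trapping.

We shall need three consequences. For a steady motion with speed $v=Pw$ let
$\gamma=(1-v^2/c^2)^{-1/2}$. Then $w=1/\gamma$ and $s=c^2(\gamma^2-1)/2$. Along
the curve $y(s)$ we have $dU=-s\,dw$, which can be integrated. Choosing the
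additive constant so that $U(y_0)=c^2$, and using (\ref{sum}), we find on this
curve
\begin{equation}\label{three}
a^2=\gamma,\qquad U=\frac{c^2}{2}\Big(a^2+\frac1{a^2}\Big),\qquad
\frac1{4c^2}=\gamma^2\sum_\alpha\frac{(e_\alpha\cdot\nabla a)^2}{\omega_\alpha(0)^2}.
\end{equation}
Thus the slowing of a clock is a function of its height in the trapping well.
This is a precise form of the identification of the two effects proposed in
\cite{G}.

\medskip
{\it c). For a shell in flat space, universality fails before the speed reaches
$c$, whatever the potential and the number of extra dimensions. With one extra
dimension it determines the warp factor and the potential.}
\medskip

Let $\Omega$ be the largest of the frequencies $\omega_\alpha(0)$. The last
equation of (\ref{three}) implies
\begin{equation}\label{bound}
\gamma\,|\nabla a|\le\frac{\Omega}{2c},
\end{equation}
with equality if there is one extra dimension. In flat space $|\nabla a|=1/R$
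everywhere, so $\gamma\le\Omega R/2c$. With one extra dimension $\gamma$ would
have to be constant, and universality fails on every interval of speeds, however
small. Within the mechanics of a), the shell of \cite{G} therefore has to be
replaced by a brane in a curved bulk.

Now let $Y$ be an interval with arc length $y$, oriented so that $a'(0)>0$ at
the brane $y=0$. Put $R=1/a'(0)$ and $\omega_0^2=U''(0)$. Equality in
(\ref{bound}) reads $a^2a'=\omega_0/2c$. Hence
\begin{equation}\label{bulk}
a=\Big(1+\frac{3y}{R}\Big)^{1/3},\qquad
U=\frac{c^2}{2}\Big(a^2+\frac1{a^2}\Big),\qquad
c=\frac{\omega_0R}{2}.
\end{equation}
This holds on the range of $y$ covered by the steady motions. If $a$ and $U$ are
analytic it holds on all of $Y$, even if universality is assumed only for
arbitrarily slow motions. The constants $R$ and $c$ merely fix the units. The
converse, that (\ref{bulk}) does satisfy (\ref{univ}), is part of d). The result
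is of the same type as Bertrand's theorem on closed orbits \cite{Be}.

From now on the bulk is (\ref{bulk}), with $y>-R/3$. The length $R$ is the
extrinsic radius of curvature of the brane. It is unrelated to the size or
topology of $B$, which remain arbitrary. The steady motion of speed $v$ lies at
$y=R(\gamma^{3/2}-1)/3$ and recedes to infinity as $v\to c$. In this sense $c$
is an escape speed, and it is the same for all masses. The Laplacian of the
potential is $\omega_0^2(a^{-4}+a^{-8})/2>0$, so in Poisson's equation the well
corresponds to a positive density.

\medskip
{\it d). Every orbit in this bulk is, after a canonical change of variables,
exactly the orbit of a relativistic particle. The turning points of the
oscillation across the brane lie on the world line of that particle, at equal
intervals of its proper time.}
\medskip

Put $u=a^2$ and $z=cu/\omega_0$. Then $dy^2=u\,dz^2$, and
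\begin{equation}\label{H}
dl^2=u\,(dz^2+g_{ij}dx^idx^j),\qquad
H=\frac{p_z^2+P^2+c^2}{2u}+\frac{c^2u}{2}.
\end{equation}
We may include a static magnetic field by taking
$P^2=g^{ij}(p_i-A_i)(p_j-A_j)$, which is still conserved.

Several ingredients of (\ref{H}) are known. For one-dimensional $B$ the metric
is the Darboux space of type I \cite{KKW}. Dividing an oscillator Hamiltonian by
$u$ is a case of coupling constant metamorphosis \cite{HGDR}. Without the term
$p_z^2$, the variable $u$ would be the einbein of a relativistic particle
\cite{BDZ}. A different hidden Lorentz symmetry of a non-relativistic system was
found in \cite{Ba}. The point here is that the kinetic term forced by c) makes
the einbein a real coordinate and keeps the Lorentz symmetry exact.

Let $E$ be the value of $H$, and define
\begin{equation}\label{var}
\xi=cu-\frac{E}{c},\qquad T=t+\frac{p_z}{c\,\omega_0},\qquad d\sigma=\frac{dt}{u}.
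\end{equation}
Squaring $\xi$ and using (\ref{H}), we obtain the identity
\begin{equation}\label{shell}
E^2=c^2P^2+\mu^2c^4,\qquad \mu^2=1+\frac{p_z^2+\xi^2}{c^2}.
\end{equation}
So $\mu$ is conserved. Also $|\xi|\le\sqrt{E^2/c^2-c^2}<E/c$. Hence
$u=E/c^2+\xi/c$ stays between two positive constants, and no orbit reaches the
singular edge $u=0$.

Since $u\,\partial H/\partial u=c^2u-E=c\,\xi$, Hamilton's equations become
\begin{equation}\label{eom}
\frac{d\xi}{d\sigma}=\omega_0p_z,\quad
\frac{dp_z}{d\sigma}=-\omega_0\xi,\quad
\frac{dx}{d\sigma}=\frac12\frac{\partial P^2}{\partial p},\quad
\frac{dp}{d\sigma}=-\frac12\frac{\partial P^2}{\partial x}.
\end{equation}
It follows that
\begin{equation}\label{T}
\frac{dT}{d\sigma}=u-\frac{\xi}{c}=\frac{E}{c^2}
\end{equation}
is constant. As functions of $T$, the variables $x$ and $p$ therefore obey
Hamilton's equations for $c\sqrt{P^2+\mu^2c^2}$ with $\mu$ fixed. These describe
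a relativistic particle of mass $\mu$ in the space-time
$c^2dT^2-g_{ij}dx^idx^j$. Its speed is $v=c^2P/E<c$ and its proper time is
\begin{equation}\label{tau}
d\tau=dT\sqrt{1-\frac{v^2}{c^2}}=\mu\,d\sigma .
\end{equation}

If $\mu>1$, the particle oscillates across the brane. Call its turning points,
where $p_z=0$, {\it ticks}. At a tick $T=t$, so the Newtonian event $(t,x)$ lies
on the relativistic world line. By (\ref{eom}) and (\ref{tau}), successive ticks
are separated by
\begin{equation}\label{tick}
\Delta\tau=\frac{\pi\mu}{\omega_0},\qquad
\Delta t=\frac{\Delta\tau}{\sqrt{1-v^2/c^2}} .
\end{equation}
This holds for every speed and amplitude. It also holds for every acceleration
produced by the magnetic field, as in a muon storage ring. The energy of the
oscillation contributes to inertia, since the rest energy is $\mu c^2$.

Other clocks behave in the same way. Add to $H$ a term $H_{\rm int}/u$, where
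$H_{\rm int}\ge0$ is the Hamiltonian of any internal mechanism. Then $\mu^2$
increases by the constant $2H_{\rm int}/c^2$, and the mechanism evolves under
$H_{\rm int}$ in the time $\sigma=\tau/\mu$. The mirror clock is the case
$H_{\rm int}=q^2/2$. Together with the limit of small amplitude in (\ref{tick}),
this proves (\ref{univ}).

The change of variables is canonical on the extended phase space, because
\begin{equation}\label{form}
p_z\,dz+p_i\,dx^i-E\,dt=\frac{p_z\,d\xi}{\omega_0}+p_i\,dx^i-E\,dT
+d\Big(\frac{Ep_z}{c\,\omega_0}\Big).
\end{equation}
It maps the surface $E=H$ one-to-one onto the whole part $E>0$ of the surface
(\ref{shell}), since the inverse map always gives $u>0$. For $B=\mathbb R^3$ and
$A=0$, the Poincar\'e group acts canonically on $(T,x,E,p)$, leaves $\xi$ and
$p_z$ fixed, and preserves this surface. It therefore maps Newtonian orbits to
Newtonian orbits, and ticks to ticks. In the original variables the conserved
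generators of the boosts are
\begin{equation}\label{K}
K_i=\frac{Hx_i}{c^2}-p_i\Big(t+\frac{p_z}{c\,\omega_0}\Big).
\end{equation}

So the Lorentz transform of any record of ticks of free particles is another
possible record, and the ticks cannot reveal the preferred frame. The frame does
exist, and a particle may cross the brane $u=1$ with any instantaneous velocity.
But it shows itself only between ticks, through the bounded lag
$|T-t|\le\sqrt{\mu^2-1}/\omega_0$.

\medskip
{\it e). On a thin brane the ticks measure proper time also in arbitrary
gravitational and electromagnetic fields.}
\medskip

Let $N>0$, $g_{ij}$, $A_i$ and $\varphi$ be smooth functions of $(t,x)$ which do
not depend on $\omega_0$, and take the Hamiltonian $NH+\varphi$. It is quadratic
in the momenta with a positive kinetic term, so the system is still Newtonian.
Write $h$ for the value of $H$, and put $\xi=cu-h/c$ and $d\sigma=N\,dt/u$. The
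identity (\ref{shell}) holds with $h$ in place of $E$.

Fix initial values of $t,x,p,u,p_z$ at $\sigma=0$, and let $\mu>1$ be the
initial mass. Consider the motion with the same initial $t,x,p$ and the
Hamiltonian $Nc\sqrt{P^2+\mu^2c^2}+\varphi$. This is a charged particle in the
space-time
\begin{equation}\label{curved}
c^2d\tau^2=N^2c^2dt^2-g_{ij}dx^idx^j .
\end{equation}
Suppose that this motion exists for $0\le\tau\le\tau_1$. Let $\omega_0\to\infty$
at fixed $c$, so that $R\to0$. We claim that, uniformly for
$0\le\mu\sigma\le\tau_1$, the Newtonian values of $t,x,p$ differ by
$O(\omega_0^{-1})$ from the relativistic values at $\tau=\mu\sigma$, and that
\begin{equation}\label{phase}
\xi+ip_z=(\xi+ip_z)\big|_{\sigma=0}\;e^{-i\omega_0\sigma}+O(\omega_0^{-1}).
\end{equation}

The proof is a case of the method of averaging \cite{Ar}. With a prime for
$d/d\sigma$, the exact equations are
\begin{gather*}
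t'=\frac uN,\qquad x'=\tfrac12\partial_pP^2,\qquad
p'=-\tfrac12\partial_xP^2-\frac uN\,(h\,\partial_xN+\partial_x\varphi),\\
h'=Z\equiv\frac{\partial_tP^2-\partial_pP^2\cdot(h\,\partial_xN+\partial_x\varphi)}{2N},
\qquad \xi'=\omega_0p_z-\frac Zc,\qquad p_z'=-\omega_0\xi .
\end{gather*}
Since $u=h/c^2+\xi/c$, the variables $\eta=(t,x,p,h)$ obey
$\eta'=X_0(\eta)+\xi X_1(\eta)$, where $X_0$ and $X_1$ are smooth and independent
of $\omega_0$. Put $\tilde\eta=\eta+p_zX_1(\eta)/\omega_0$. In $\tilde\eta'$ the
term $\xi X_1$ cancels. Since $|\xi|,|p_z|\le h/c$, we get
$\tilde\eta'=X_0(\tilde\eta)+O(\omega_0^{-1})$ as long as $\eta$ stays in a
compact set.

The limiting system $\eta'=X_0(\eta)$ is obtained by setting $u=h/c^2$. In it
$(P^2)'=2hZ/c^2$, so $h^2=c^2P^2+\mu^2c^4$ with constant $\mu$. Dividing $x'$
and $p'$ by $t'$ gives the relativistic equations above, and (\ref{curved})
gives $\tau'=\mu$. Take as the compact set a neighbourhood of this limiting
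orbit. Gronwall's inequality shows that $\eta$ stays within $O(\omega_0^{-1})$
of the orbit, and so for large $\omega_0$ it does not leave the neighbourhood.
Finally,
\[
\big((\xi+ip_z)e^{i\omega_0\sigma}\big)'=-\frac Zc\,e^{i\omega_0\sigma}.
\]
Both $Z$ and $Z'$ are bounded uniformly in $\omega_0$, and one integration by
parts gives (\ref{phase}).

Thus the number of ticks, multiplied by $\pi\mu/\omega_0$, equals the proper
time up to $O(\omega_0^{-1})$. For $N^2=1+2\Phi/c^2$ this is the law
$d\tau=dt\sqrt{1+2\Phi/c^2-v^2/c^2}$ used in \cite{G}, together with the clock
hypothesis.

\medskip
{\it f). In quantum mechanics every Kaluza--Klein level has the relativistic
dispersion law, with the same $c$, up to an error bounded by a Gaussian in the
energy.}
\medskip

Take $B=\mathbb R^3$ without external fields, and let $\hbar$ denote Planck's
constant divided by the mass of the particle. We quantize (\ref{H}) with the
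conformal Laplacian,
\[
\hat H=-\frac{\hbar^2}{2}\Big(\Delta-\frac{\cal R}{6}\Big)+U ,
\]
where $\cal R$ is the scalar curvature of the four-dimensional bulk space. We
impose the Dirichlet condition at $z=0$. Related spectral problems on the
Darboux space were solved by parabolic cylinder functions in \cite{GPS}. What we
need is an explicit bound.

Let $E_n(P)$, $n=0,1,\dots$, be the levels at momentum $P$, and put
\[
b=\frac{E_n}{c\sqrt{\hbar\omega_0}},\qquad \delta=3^n\,e^{-(b-1)^2/2}.
\]
If $b\ge1$ and $\delta\le1/3$, then
\begin{equation}\label{quant}
0\le\frac{E_n^2-c^2P^2-c^4}{\hbar\omega_0c^2}-(2n+1)\le(2n+1)\,\delta .
\end{equation}
The lower bound needs no condition, so $b^2\ge(P^2+c^2)/\hbar\omega_0$. The
conditions therefore hold for each $n$ once $P$ is large. If
$\hbar\omega_0\ll c^2$, they hold for the low levels at all momenta.

For the proof write the wave function as $u^{-1/2}\chi(z)e^{ip\cdot x/\hbar}$.
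Conformal covariance turns the eigenvalue equation into
\[
-\hbar^2\chi''+(P^2+c^2+c^2u^2)\chi=2Eu\chi ,\qquad \chi(0)=0,
\]
with the norm $\int|\chi|^2u\,dz$. The spectrum is discrete, and the $n$-th
eigenfunction has $n$ zeros. In the variable
$\rho=(\omega_0z-E/c)/\sqrt{\hbar\omega_0}$ the equation is
\[
L\chi\equiv\Big(-\frac{d^2}{d\rho^2}+\rho^2\Big)\chi=\lambda\chi\quad(\rho>-b),\qquad
\lambda=\frac{E^2-c^2P^2-c^4}{\hbar\omega_0c^2}.
\]
Counting zeros shows that $\lambda$ is the $n$-th Dirichlet eigenvalue of $L$ on
this half-line. Comparison with the whole line by the min-max principle gives
$\lambda\ge2n+1$.

For the upper bound let $\phi_k$ be the normalized Hermite functions. Mehler's
formula
\[
\sum_k r^k\phi_k(\rho)^2=\frac{1}{\sqrt{\pi(1-r^2)}}\exp\Big(-\frac{1-r}{1+r}\,\rho^2\Big)
\]
at $r=1/3$, together with
$\int_\beta^\infty e^{-\rho^2/2}d\rho\le\sqrt{\pi/2}\,e^{-\beta^2/2}$ for
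$\beta\ge0$, gives
\[
\epsilon\equiv\int_{-\infty}^{1-b}\sum_{k\le n}\phi_k^2\,d\rho\le\tfrac34\,\delta\le\tfrac14 .
\]
By the Cauchy--Schwarz inequality, any real unit vector $f$ in the span of
$\phi_0,\dots,\phi_n$ has weight at most $\epsilon$ on $\rho<1-b$. The vector
$f_1=(L-2n-1)f$ lies in the same span, with $\|f_1\|\le2n$ and
$\langle f,f_1\rangle\le0$.

Let $\theta$ be $0$ for $\rho\le-b$, be $1$ for $\rho\ge1-b$, and be linear in
between. Integration by parts gives, in the sense of quadratic forms,
\[
\langle\theta f,(L-2n-1)\theta f\rangle
=\langle f,f_1\rangle-\langle(1-\theta^2)f,f_1\rangle+\|\theta'f\|^2
\le 2n\epsilon+\epsilon .
\]
Also $\|\theta f\|^2\ge1-\epsilon$, so the functions $\theta f$ span a trial
space of dimension $n+1$. The min-max principle now yields
\[
\lambda-(2n+1)\le\frac{(2n+1)\epsilon}{1-\epsilon}\le(2n+1)\,\delta ,
\]
which proves (\ref{quant}). The bound on the violation decreases with energy,
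in contrast with \cite{D}. It is exponentially small in the ratio of scales
$c^2/\hbar\omega_0$, where the bounds of \cite{BPS} are powers.

\medskip
To conclude, the Lorentz slowing of clocks can be an exact effect of trapping in
a world with absolute time. With one extra dimension the agreement of the clocks
selects the single bulk (\ref{bulk}), and in it the free motion has the full
Poincar\'e symmetry. The bulk and the fields in e) are prescribed backgrounds,
which we have not derived from field equations. The estimate in f) uses the
conformal operator ordering. Interactions between particles, and hence the
dynamical contraction of material rods, are not covered by these results.

\begin{thebibliography}{99}

\bibitem{G} M. Gogberashvili, {\it Preferred Frame in Brane World}, arXiv
preprint (July 2002).

\bibitem{D} S. L. Dubovsky, {\it Tunneling into Extra Dimension and High-Energy
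Violation of Lorentz Invariance}, hep-th/0103205.

\bibitem{BPS} G. Bednik, O. Pujol\`as and S. Sibiryakov, {\it Emergent Lorentz
Invariance from Strong Dynamics: Holographic Examples}, arXiv:1305.0011.

\bibitem{H} E. R. Hedin, {\it Extra-dimensional Confinement of Quantum
Particles}, Physics Essays {\bf 25} (2012), arXiv:1605.04249.

\bibitem{I} W. von Ignatowsky, Phys. Z. {\bf 11} (1910) 972.

\bibitem{Be} J. Bertrand, C. R. Acad. Sci. Paris {\bf 77} (1873) 849.

\bibitem{KKW} E. G. Kalnins, J. M. Kress and P. Winternitz, {\it
Superintegrability in a Two-dimensional Space of Non-constant Curvature},
math-ph/0108015.

\bibitem{HGDR} J. Hietarinta, B. Grammaticos, B. Dorizzi and A. Ramani, Phys.
Rev. Lett. {\bf 53} (1984) 1707.

\bibitem{BDZ} L. Brink, S. Deser, B. Zumino, P. Di Vecchia and P. Howe, Phys.
Lett. B {\bf 64} (1976) 435.

\bibitem{Ba} I. Bars, {\it Relativistic Harmonic Oscillator Revisited},
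arXiv:0810.2075.

\bibitem{Ar} V. I. Arnold, {\it Mathematical Methods of Classical Mechanics}
(Springer, 1989), Chapter 10.

\bibitem{GPS} C. Grosche, G. S. Pogosyan and A. N. Sissakian, {\it Path Integral
Approach for Superintegrable Potentials on Spaces of Non-constant Curvature: I},
quant-ph/0608083.

\end{thebibliography}
\end{document}
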